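# Meson spectral determinants in Ising Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Bethe–Salpeter equation for mesons in Ising Field Theory. For every quark mass, we prove that its spectral determinants are elementary factors times determinants of truncated Bessel operators with one explicit symbol. The proof uses a conformal map and requires no solution of the Baxter equation. The formula gives the spectral sums of every order $s\ge2$ in closed form. It determines the constants $d_+$ and $d_-$ in the large-$\lambda$ asymptotics, of which only the ratio was known. It also proves the quartic-root law that Litvinov, Meshcheriakov and Shestopalov conjectured at the complex critical points.

## 1 Introduction

Below the critical temperature, a magnetic field confines the kinks of Ising Field Theory (IFT) into "mesons" [1]. In the two-particle approximation of Fonseca and Zamolodchikov [2], the meson masses $M$ are the eigenvalues of the Bethe–Salpeter (BS) equation
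$$
\Big[m^2-\frac{M^2}{4\cosh^2\theta}\Big]\psi(\theta)=f_0\;\mathrm{p.v.}\!\int\frac{d\theta'}{2\pi}\Big[\frac{2\cosh(\theta-\theta')}{\sinh^2(\theta-\theta')}+\frac{\sinh\theta\sinh\theta'}{4\cosh^2\theta\cosh^2\theta'}\Big]\psi(\theta').\tag{1.1}
$$
Here $m$ is the quark mass and $f_0$ is the string tension. We use the dimensionless parameters $\alpha=\pi m^2/2f_0$ and $\lambda=M^2/4\pi f_0$.

Fateev, Lukyanov and Zamolodchikov [3] showed how to study such equations through a Baxter TQ equation. Their method was developed for the 't Hooft model in [4,5], and Litvinov, Meshcheriakov and Shestopalov [6] applied it to (1.1). They conjectured identities between the spectral determinants and the $Q$-functions, and deduced the first five spectral sums and a WKB expansion. They left the constants $d_\pm$ of the large-$\lambda$ asymptotics undetermined, apart from their ratio. From the five sums they also conjectured how masses vanish at complex $\alpha$.

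Boldis, Gromov, Korchemsky and Testa [7] have since proved the conjectured identities; related results appear in [8–10]. These identities express the determinants through $Q$-functions, which must still be constructed order by order. Since they involve only logarithmic derivatives and ratios, they do not give $d_+d_-$ from the large-$\lambda$ expansion.

In this work we evaluate the determinants themselves, in equations (2.8)–(2.10) below. Three consequences follow:

1. a closed formula (5.2) that generates all spectral sums with $s\ge2$;
2. the individual constants $d_\pm$, equation (5.7);
3. a proof of the critical behavior (7.3) conjectured in [6].

To our knowledge, none of these was available before.

The tools have earlier sources. The square root of the Laplacian on an interval was treated as a mixed Steklov problem in, for example, [11]. Chebyshev expansions are standard for water waves over submerged plates [12]. Comparing determinants by cutting a domain follows the idea of [13]. The asymptotics of Bessel determinants is due to Basor and Ehrhardt [14], and their matrix form is familiar from supersymmetric gauge theory [15]. The new ingredient is a $\lambda$-dependent conformal map that connects (1.1) to these objects.

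Section 2 fixes the notation and states the main formula. Section 3 constructs the resolvent, and Section 4 completes the proof. Section 5 extracts the spectral sums and the constants, and Section 6 compares them with known limits. Section 7 treats complex $\alpha$, and Section 8 concludes. Elementary integrals are evaluated in the Appendix.

## 2 Bethe–Salpeter equation and Bessel determinants

### 2.1 Background

Let $\alpha>0$. On $L^2(\mathbb R,d\theta)$, with $p=-i\partial_\theta$, put
$$
a=\frac{2\alpha}{\pi},\qquad \Lambda=p\tanh\frac{\pi p}{2},\qquad V=\frac1{\cosh^2\theta},\qquad \eta=\frac{\sinh\theta}{\cosh^2\theta}.
$$
Equation (1.1) then reads [2,6]
$$
(a+\Lambda-\pi\lambda V)\psi=\frac1{8\pi}\,\eta\,\langle\eta,\psi\rangle .\tag{2.1}
$$
Define $\mathsf G_0=(a+\Lambda)^{-1}$ and $\mathsf G=(a+\Lambda-\pi\lambda V)^{-1}$. The operator $\hat K=\pi\mathsf G_0^{1/2}V\mathsf G_0^{1/2}$ is Hilbert–Schmidt. Its even and odd parts have the entire spectral determinants
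$$
D_\pm(\lambda)=e^{g_\pm\lambda}\,{\det}_2(1-\lambda\hat K_\pm)=\exp\Big(g_\pm\lambda-\sum_{s\ge2}\frac{G^{(s)}_\pm}{s}\lambda^s\Big),\tag{2.2}
$$
where $G^{(s)}_\pm=\operatorname{Tr}\hat K_\pm^s$ and the series converges for small $\lambda$. The constants $g_\pm$ specify the regularization; in [6], $g_\pm=\log2\pi-1-G^{(1)}_\pm$. They do not affect the zeros, the sums with $s\ge2$, or $d_\pm$.

The right-hand side of (2.1) has rank one and acts only on odd functions, which describe the physical mesons. The determinants of the full equation are therefore [6]
$$
\mathcal D_+=D_+,\qquad \mathcal D_-=\frac{1-\mathtt v(\alpha,\lambda)}{1-\mathtt v(\alpha)}\,D_-,\qquad \mathtt v(\alpha,\lambda)\overset{\rm def}{=}\frac{\langle\eta,\mathsf G\eta\rangle}{8\pi},\tag{2.3}
$$
with $\mathtt v(\alpha)=\mathtt v(\alpha,0)$. They generate the spectral sums $\mathcal G^{(s)}_\pm$ of (1.1) in the same way as in (2.2).

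### 2.2 Bessel determinants

For $t>0$ and $\alpha\ge0$, define the symbol
$$
\omega(t)\overset{\rm def}{=}\frac{(t-\alpha)e^{-t}}{2(\alpha\cosh t+t\sinh t)}=\frac1{e^{2t}-1}-\frac{\alpha}{2\sinh t\,(\alpha\cosh t+t\sinh t)} .\tag{2.4}
$$
For $n,m\ge1$ of equal parity, let
$$
\mathsf M_{nm}=2\sqrt{nm}\int_0^\infty\frac{dt}{t}\,\omega(t)J_n(rt)J_m(rt),\qquad 
\Delta_\ell\overset{\rm def}{=}\det(1+\mathsf M)_{n,m=\ell+1,\,\ell+3,\dots}.\tag{2.5}
$$
For opposite parities set $\mathsf M_{nm}=0$. We need three facts.

First, Parseval's identity for the $\varphi$-derivative of $e^{iz\sin\varphi}$ gives $\sum_{n\ge1}n|J_n(z)|^2\le\frac14|z|^2e^{2|\operatorname{Im}z|}$. Hence $\mathsf M$ is trace class and analytic for $|\operatorname{Im}r|<1$. By dominated convergence it is continuous in trace norm as $\alpha\to0$.

Second, $2\sqrt{nm}\int_0^\infty J_nJ_m\,dt/t=\delta_{nm}$ for equal parities. Since $1+\omega\ge\frac12$, it follows that $1+\mathsf M\ge\frac12$ for $r>0$.

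Third, the Bessel recurrences give
$$
\sum_{n=\ell+1,\,\ell+3,\dots}2n\,J_n(rt)J_n(rt')=tt'\int_0^rJ_\ell(st)J_\ell(st')\,s\,ds ,\tag{2.6}
$$
because the $r$-derivative of the sum telescopes. Thus $\Delta_\ell$ is the Fredholm determinant of the truncated Bessel operator on $L^2(0,r)$, with kernel $\sqrt{ss'}\int_0^\infty J_\ell(st)J_\ell(s't)\,\omega(t)\,t\,dt$.

### 2.3 The main formula

Parametrize the spectral parameter by
$$
\lambda=-\frac{2\alpha}{\pi^2}\,y,\qquad y=\sinh^2u,\qquad R=u+\sinh u\cosh u,\qquad r=\frac{2R}{\pi},\qquad \varrho=\frac{R}{2\sinh u},\tag{2.7}
$$
and put $E=-\frac{2\alpha}{\pi^2}(u^2+u\sinh2u)$. **For all $\alpha>0$ and $\lambda<0$,**
$$
D_+(\lambda)=e^{c_+\lambda+E}\,\varrho^{3/8}\,(\cosh u)^{5/24}\,\Delta_1,\tag{2.8}
$$
$$
D_-(\lambda)=e^{c_-\lambda+E}\,\varrho^{-1/8}\,(\cosh u)^{-7/24}\,\Delta_0,\tag{2.9}
$$
$$
\mathtt v(\alpha,\lambda)=\frac1{16}+\frac1{8y}\Big(1-\varrho^2\,\frac{\Delta_2}{\Delta_0}\Big).\tag{2.10}
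$$
The constants $c_\pm$ do not depend on $\lambda$ and are given in (5.3). By (2.3), the physical determinant $\mathcal D_-$ is (2.9) with $\Delta_0$ replaced by $P(\lambda)/P(0)$, where
$$
P(\lambda)=\Big(\frac{15}{16}-\frac1{8y}\Big)\Delta_0+\frac{\varrho^2}{8y}\,\Delta_2,\qquad P(0)=1-\mathtt v(\alpha).\tag{2.11}
$$
Every factor is even in $u$. The formulas therefore extend analytically to a complex neighborhood of the half-line $\lambda<2\alpha/\pi^2$, which is the range $M^2<4m^2$.

## 3 Solution by a conformal map

### 3.1 The slit half-plane

Fix $y>0$ and define
$$
x(\theta)=\theta+y\tanh\theta,\qquad w=x'(\theta)=1+yV .\tag{3.1}
$$
Then $\mathsf G=(\Lambda+aw)^{-1}$.

Let $\Sigma$ be the strip $0<\operatorname{Im}\theta<\pi/2$. By Fourier transformation, $\langle\psi,\Lambda\psi\rangle$ is the least Dirichlet integral over $\Sigma$ of a function equal to $\psi$ on the lower edge and free on the upper edge.

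The map $x(\theta)$ is injective on $\Sigma$. Indeed, $\zeta=\tanh\theta$ ranges over the upper half-plane, where
$$
\frac{dx}{d\log\zeta}=y\zeta+\frac12\Big(\frac1{1-\zeta}-\frac1{1+\zeta}\Big)
$$
has positive imaginary part, and $\log\zeta$ ranges over a convex set.

The lower edge goes to the real axis. On the upper edge, $x(s+\frac{i\pi}2)=\frac{i\pi}2+s+y\coth s$. For $s>0$, the function $s+y\coth s$ has its minimum $R$ at $s=u$. The image of $\Sigma$ is therefore
$$
\Omega=\{\operatorname{Im}x>0\}\setminus\{\xi+\tfrac{i\pi}2:\ \xi\in\mathbb R,\ |\xi|\ge R\}.
$$
It consists of the slab $\Omega_1=\{0<\operatorname{Im}x<\frac\pi2\}$ and the half-plane $\Omega_2=\{\operatorname{Im}x>\frac\pi2\}$, joined along the gap $\Gamma=\{\xi+\frac{i\pi}2:|\xi|<R\}$.

Let $\widetilde{\mathsf G}$ be the operator on $L^2(\mathbb R,dx)$ with kernel $\mathsf G(\theta(x),\theta(x'))$. The Dirichlet integral is conformally invariant and $w\,d\theta=dx$. Hence, for real $h$,
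$$
\langle h,\widetilde{\mathsf G}h\rangle=\sup_\phi\frac{\big(\int_{\mathbb R}h\phi\,dx\big)^2}{\mathcal E[\phi]},\qquad \mathcal E[\phi]=\int_\Omega|\nabla\phi|^2+a\int_{\mathbb R}\phi^2dx,\tag{3.2}
$$
where $\phi$ runs over functions of finite energy on $\Omega$. The coefficients are now constant, and $\lambda$ enters only through the width of the gap.

### 3.2 The resolvent

Cut $\Omega$ along $\Gamma$. Let $\mathscr H$ be the Hilbert space of pairs $(\phi_1,\phi_2)$ on $\Omega_1$ and $\Omega_2$, with squared norm $\mathcal E$ and with $\phi_2$ taken modulo constants. Functions on $\Omega$ correspond to the pairs whose jump $\phi_1-\phi_2$ is constant on $\Gamma$.

By completeness of the Chebyshev polynomials $T_n$, these pairs form the joint kernel $\mathscr H_\Omega$ of the functionals
$$
F_n(\phi)=\int_\Gamma q_n\,(\phi_1-\phi_2)\,d\xi,\qquad q_n=(-1)^{\lfloor n/2\rfloor}\sqrt{\frac n\pi}\,\frac{T_n(\xi/R)}{\sqrt{R^2-\xi^2}},\qquad n\ge1 .
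$$
The Fourier transform $\hat q_n(k)$ equals $\sqrt{\pi n}\,J_n(kR)$ for even $n$, and $-i\sqrt{\pi n}\,J_n(kR)$ for odd $n$. We also put $F_h(\phi)=\int_{\mathbb R}h\phi_1dx$.

The vectors of $\mathscr H$ that represent these functionals solve translation-invariant boundary problems. Write $t=\pi k/2$, $Y=\operatorname{Im}x$ and $C(k)=(a\cosh t+k\sinh t)^{-1}$. Then the representatives are
$$
\begin{aligned}
F_h:&\quad \hat\phi_1=\hat h\,C\cosh k(\tfrac\pi2-Y),&&\hat\phi_2=0,\\
F_n:&\quad \hat\phi_1=\hat q_n\,C\,\Big(\cosh kY+\frac ak\sinh kY\Big),&&\hat\phi_2=-\frac{\hat q_n}{|k|}\,e^{-|k|(Y-\pi/2)} .
\end{aligned}\tag{3.3}
$$
The jump of the second pair is $W\hat q_n$, where
$$
W(k)=\frac1{|k|}+\frac{k\cosh t+a\sinh t}{k\,(a\cosh t+k\sinh t)}=\frac2{|k|}\big(1+\omega(|t|)\big),\qquad \partial_aW=-C^2 .\tag{3.4}
$$
This is the origin of the symbol (2.4).

Let $\widetilde{\mathsf G}_0=(a+k\tanh t)^{-1}$, with $k=-i\partial_x$, and let $(\hat Ch)_n=\langle q_n,Ch\rangle$. Since $kR=rt$, the scalar products of the functionals are
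$$
(F_h,F_h)=\langle h,\widetilde{\mathsf G}_0h\rangle,\qquad (F_n,F_h)=(\hat Ch)_n,\qquad (F_n,F_m)=\delta_{nm}+\mathsf M_{nm}.
$$
The supremum (3.2) is the squared norm of $F_h$ restricted to $\mathscr H_\Omega$. This equals the squared distance from $F_h$ to the closed span of the $F_n$. Therefore
$$
\widetilde{\mathsf G}=\widetilde{\mathsf G}_0-\hat C^*(1+\mathsf M)^{-1}\hat C .\tag{3.5}
$$

By (3.4), $\hat C\hat C^*=-\partial_a\mathsf M$, which is trace class. The function $q_n$ has parity $(-1)^n$. Denoting traces over even and odd functions by $\operatorname{Tr}_\pm$, we obtain, at fixed $y$,
$$
\operatorname{Tr}_+(\widetilde{\mathsf G}-\widetilde{\mathsf G}_0)=\partial_a\log\Delta_1,\qquad \operatorname{Tr}_-(\widetilde{\mathsf G}-\widetilde{\mathsf G}_0)=\partial_a\log\Delta_0 .\tag{3.6}
$$

## 4 Relation between spectral and Bessel determinants

Throughout this section we use the formula $\operatorname{Tr}_\pm A=\frac12\int[A(x,x)\pm A(x,-x)]\,dx$. It holds for any parity-preserving trace-class operator with a continuous kernel [16].

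### 4.1 Variation of the quark mass

Keep $y$ fixed. Put $X=ayV^{1/2}\mathsf G_0V^{1/2}$ and $Z_\pm={\det}_2(1+X_\pm)=e^{-g_\pm\lambda}D_\pm$. The resolvent identity gives $(1+X)^{-1}-1=-ayV^{1/2}\mathsf GV^{1/2}$, and hence
$$
\partial_a\log Z_\pm=\operatorname{Tr}_\pm\big[((1+X)^{-1}-1)\,\partial_aX\big]=\operatorname{Tr}_\pm w(\mathsf G-\mathsf G_0)+ay\operatorname{Tr}_\pm\mathsf G_0V\mathsf G_0 .\tag{4.1}
$$
All these traces exist because $V^{1/2}\mathsf G_0$ is Hilbert–Schmidt.

We compare (4.1) with (3.6). The kernel of $\mathsf G_0$ is $\mathsf g(\theta-\theta')$, where $\mathsf g\in L^1\cap L^2$ and $\mathsf g(s)+\frac1\pi\log|s|$ is continuous. The difference $\mathsf G-\mathsf G_0$ is a bounded operator sandwiched between two factors $\mathsf G_0$, so its kernel is continuous. The kernel in (3.6) is
$$
(\widetilde{\mathsf G}-\widetilde{\mathsf G}_0)(x,x')=(\mathsf G-\mathsf G_0)(\theta,\theta')+\big[\mathsf g(\theta-\theta')-\mathsf g(x-x')\big].
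$$
The bracket is also continuous, and equals $\frac1\pi\log w$ on the diagonal. Its integral along $x'=-x$ is
$$
\int w\,\mathsf g(2\theta)\,d\theta-\int\mathsf g(2x)\,dx=y\int V\,\mathsf g(2\theta)\,d\theta,
$$
which is linear in $y$.

Take $\ell=1$ for the upper sign and $\ell=0$ for the lower sign. Subtracting (3.6) from (4.1) gives
$$
\partial_a\log\frac{Z_\pm}{\Delta_\ell}=-\frac1{2\pi}\int w\log w\,d\theta+y\,k_\pm(a),\tag{4.2}
$$
where $k_\pm$ is independent of $y$. By (A.1), the integral is $2(u^2+u\sinh2u)-4y$.

As $a\to0$,
$$
\|X\|_{\rm HS}^2\le\frac{y^2}{\pi}\int\frac{a^2\,d\nu}{(a+\nu\tanh\frac{\pi\nu}2)^2}\longrightarrow0,
$$
so $Z_\pm\to1$. Integrate (4.2) from $a_0$ to $a$ and let $a_0\to0$. All other terms have limits, so $\int_{a_0}^ak_\pm$ has one too. We obtain
$$
Z_\pm=e^{E+y\cdot{\rm const}}\;\frac{\Delta_\ell}{\Delta_\ell|_{\alpha=0}},\tag{4.3}
$$
where the constant depends only on $\alpha$ and on the parity.

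### 4.2 The determinants at $\alpha=0$

Apply (3.5) to $h=\partial_x\chi$ with $\chi\in C_c^\infty(\mathbb R)$, and let $a\to0$. Since $1\le w\le1+y$, the form $\langle h,\widetilde{\mathsf G}h\rangle=\langle\partial_\theta\chi,(\Lambda+aw)^{-1}\partial_\theta\chi\rangle$ tends to $\langle\partial_\theta\chi,\Lambda^{-1}\partial_\theta\chi\rangle$. On functions of zero mean, $\Lambda^{-1}$ has the kernel $-\frac1\pi\log|\sinh(\theta-\theta')|$. The same holds for $\widetilde{\mathsf G}_0$, with $x$ in place of $\theta$.

By dominated convergence, $\hat C\partial_x$ tends in Hilbert–Schmidt norm to the operator $(\hat B\chi)_n=\langle q_n,\frac{i}{\sinh t}\chi\rangle$. Thus, at $\alpha=0$, the trace-class operator $\hat B^*(1+\mathsf M)^{-1}\hat B$ has the smooth kernel
$$
N(x,x')=\frac1\pi\,\partial_x\partial_{x'}\log\frac{\sinh(\theta-\theta')}{\sinh(x-x')} .\tag{4.4}
$$

At $\alpha=0$ we also have $\omega'=-1/(2\sinh^2t)$. Rescaling $t$ in (2.5) gives
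$$
r\partial_r\mathsf M_{nm}=\sqrt{nm}\int_0^\infty\frac{J_n(rt)J_m(rt)}{\sinh^2t}\,dt=\frac\pi2(\hat B\hat B^*)_{nm}.
$$
Even $n$ couple to odd $\chi$, and odd $n$ to even $\chi$. Therefore
$$
r\partial_r\log\Delta_\ell=\frac14\big(I_++(-1)^\ell I_-\big),\qquad I_\pm=\pi\int N(x,\pm x)\,dx,\qquad \ell=0,1 .
$$
The integrals $I_\pm$ are given in (A.2) and (A.3). Using $dR=2\cosh^2u\,du$, we find
$$
\begin{aligned}
\partial_u\log\Delta_1&=\tfrac16\sinh2u-\tfrac38\big(\partial_u\log R-\coth u\big)-\tfrac5{24}\tanh u,\\
\partial_u\log\Delta_0&=\tfrac16\sinh2u+\tfrac18\big(\partial_u\log R-\coth u\big)+\tfrac7{24}\tanh u .
\end{aligned}
$$
Both determinants equal $1$ at $u=0$, so
$$
\Delta_1|_{\alpha=0}=e^{y/6}\varrho^{-3/8}(\cosh u)^{-5/24},\qquad \Delta_0|_{\alpha=0}=e^{y/6}\varrho^{1/8}(\cosh u)^{7/24}.\tag{4.5}
$$
Substituting (4.5) into (4.3) proves (2.8) and (2.9).

### 4.3 The rank-one term

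Let $\phi$ be the extension of $\mathsf G\eta$ to $\Sigma$ with least Dirichlet integral, and put
$$
\Phi=\phi-\operatorname{Im}\operatorname{sech}\theta .
$$
On the lower edge, $-\operatorname{Im}\operatorname{sech}\theta$ vanishes and has outward normal derivative $-\eta$. Hence $\Phi$ is harmonic and obeys $(\partial_n+aw)\Phi=0$ there. On the upper edge it obeys the Neumann condition, apart from a pole at $\theta=\frac{i\pi}2$. We compute its expansion at this pole in two ways.

On the upper edge, $\phi$ is the convolution of $\mathsf G\eta$ with $\frac1\pi\operatorname{sech}$. This function is odd, with slope $\frac1\pi\langle\eta,\mathsf G\eta\rangle=8\mathtt v$ at the origin, where $\mathtt v=\mathtt v(\alpha,\lambda)$. With $\epsilon=\theta-\frac{i\pi}2$ and $z=x-\frac{i\pi}2$,
$$
\Phi=\operatorname{Re}\Big[\frac1\epsilon+\Big(8\mathtt v-\frac16\Big)\epsilon+O(\epsilon^3)\Big],\qquad z=\frac y\epsilon+\Big(1+\frac y3\Big)\epsilon+O(\epsilon^3).
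$$
Eliminating $\epsilon$, we get, at infinity in $\Omega_2$,
$$
y\Phi=\operatorname{Re}\Big[z+\frac{y\,(8y\mathtt v-\frac y2-1)}{z}+O(z^{-3})\Big].\tag{4.6}
$$

It follows that the pair $\Xi=(y\Phi|_{\Omega_1},\ y\Phi|_{\Omega_2}-\operatorname{Re}z)$ has finite energy. Now $\Phi$ solves the homogeneous boundary problem, and $\operatorname{Re}z$ has zero normal derivative on $\partial\Omega_2$. By Green's formula, $\Xi$ is orthogonal to every element of $\mathscr H_\Omega$ with bounded support. Such elements are dense, by the usual logarithmic cutoff in two dimensions. So $\Xi$ represents a functional $\sum_n\gamma_nF_n$.

The jump of $\Xi$ on $\Gamma$ is $\xi$, which gives
$$
\big((1+\mathsf M)\gamma\big)_n=\int_\Gamma q_n\,\xi\,d\xi=\tfrac12\sqrt\pi\,R\,\delta_{n1}.
$$
By (3.3), the second component of $\Xi$ is $\frac1\pi\int\log|z-\xi|\sum_n\gamma_nq_n\,d\xi$. Its coefficient of $\operatorname{Re}z^{-1}$ is
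$$
-\frac{R\,\gamma_1}{2\sqrt\pi}=-\frac{R^2}4\,(1+\mathsf M)^{-1}_{11}=-y\varrho^2\,\frac{\Delta_2}{\Delta_0},
$$
where the last step is Cramer's rule. Comparing with (4.6) proves (2.10).

## 5 Analytical results

### 5.1 Spectral sums of every order

Introduce the convergent integrals
$$
\mathtt m_j=\int_0^\infty\frac{t^j\,dt}{\sinh t\,(\alpha\cosh t+t\sinh t)},\qquad 
\mu_n=\int_0^\infty t^{2n+1}\omega\,dt=\frac{(2n+1)!\,\zeta(2n+2)}{4^{n+1}}-\frac\alpha2\,\mathtt m_{2n+1}.\tag{5.1}
$$
Expand the right-hand side of (2.6) in powers of $t$ and $t'$, and apply the Cauchy–Binet formula. As a power series in $r$,
$$
\Delta_\ell=\sum_{|I|=|J|}\det_{i\in I,\,j\in J}\left[\frac{2\,(-1)^{i+j}\,(r/2)^{2(i+j+\ell+1)}}{(i+j+\ell+1)\,i!\,j!\,(i+\ell)!\,(j+\ell)!}\right]\ \det_{i\in I,\,j\in J}\big[\mu_{i+j+\ell}\big].\tag{5.2}
$$
Here $I$ and $J$ are finite subsets of $\{0,1,2,\dots\}$, and the empty pair contributes $1$. Since
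$$
r^2=-\frac{8\lambda}\alpha\Big(1-\frac{\pi^2\lambda}{6\alpha}+\dots\Big),
$$
only finitely many terms enter each order in $\lambda$.

Equations (2.8)–(2.11) and (5.2) thus give every Taylor coefficient of $\mathcal D_\pm$, and hence every $\mathcal G_\pm^{(s)}$ with $s\ge2$. Because $\mathcal D_-$ is entire, its Taylor series converges for all $\lambda$, and the zeros of this explicit series are the physical BS eigenvalues.

Matching the first order in $\lambda$ gives
$$
c_+=g_+-3+\frac{\pi^2}{12\alpha},\qquad c_-=g_--3+\frac{\pi^2}{12\alpha}-2\mathtt m_1 .\tag{5.3}
$$
At the next order we find
$$
\begin{gathered}
G^{(2)}_+=\frac{\pi^2}{3\alpha}+\frac{4\mathtt m_3}{\alpha},\qquad G^{(2)}_-=\frac{\pi^2}{3\alpha}+4\mathtt m_1^2-\frac{8\mathtt m_3}{\alpha},\\
\mathtt v(\alpha,\lambda)=\frac1{16}-\frac{\alpha\mathtt m_1}{2\pi^2}+\frac{\alpha\mathtt m_1^2-\mathtt m_3}{\pi^2}\,\lambda+O(\lambda^2).
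\end{gathered}\tag{5.4}
$$

### 5.2 The constants $d_\pm$

We use the following case of Theorem 1.1 of [14]. Suppose that $\ell>-1$, that $b=\log(1+\omega)$ is smooth on $[0,\infty)$, and that $b$, $b'$ and $b''$ decay exponentially. Then, as $r\to\infty$,
$$
\begin{gathered}
\log\Delta_\ell=r\,\hat b(0)-\frac\ell2\,b(0)+\mathcal B+o(1),\\
\hat b(s)=\frac1\pi\int_0^\infty b(t)\cos st\,dt,\qquad \mathcal B=\frac12\int_0^\infty s\,\hat b(s)^2ds .
\end{gathered}\tag{5.5}
$$
For $\alpha>0$ our function
$$
b(t)=-\log\Big(1-\frac{t-\alpha}{t+\alpha}\,e^{-2t}\Big)
$$
meets these conditions, and $b(0)=-\log2$.

Let $\mathsf L=\log4y$. As $y\to\infty$, we have $u=\frac12\mathsf L+\frac1{4y}+O(y^{-2})$ and $\sinh2u=2y+1+O(y^{-1})$. Up to $o(1)$, therefore,
$$
E=\lambda\mathsf L-\frac{\alpha}{2\pi^2}\big(\mathsf L^2+2\mathsf L+2\big),\qquad r=\frac{2y+\mathsf L+1}{\pi},\qquad \log\cosh u=\log2\varrho=\frac{\mathsf L}2-\log2 .
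$$
Put
$$
\beta=\frac1{\pi^2}\Big(\int_0^\infty b\,dt-\alpha\Big),\qquad \sigma=\gamma_E+\log\frac\alpha\pi .
$$
Then (2.8), (2.9) and (5.5) give
$$
\log D_\pm={\rm const}\cdot\lambda+\lambda\mathsf L-\frac{\alpha\mathsf L^2}{2\pi^2}+\beta(\mathsf L+1)+\Big(\frac1{24}\pm\frac14\Big)\mathsf L+\Big(\frac1{24}\mp\frac12\Big)\log2+\mathcal B+o(1).
$$
Moreover, $\Delta_2/\Delta_0\to2$ and $\varrho^2/y\to\frac14$, so (2.10) shows that $\mathtt v(\alpha,\lambda)\to0$.

The variable used in [6] is $L=\log(-2\pi\lambda)+\gamma_E=\mathsf L+\sigma$. In this variable we have proved that, as $\lambda\to-\infty$,
$$
\mathcal D_\pm=d_\pm\,e^{{\rm const}\cdot\lambda}\,(-\lambda)^{\lambda+\frac18\pm\frac14}\exp\Big(-\frac{\alpha L^2}{2\pi^2}+\kappa L+o(1)\Big),\qquad \kappa=\beta+\frac{\alpha\sigma}{\pi^2}-\frac1{12}.\tag{5.6}
$$
This is the form that defines $d_\pm$ in [6]. The constants are
$$
\boxed{\begin{gathered}
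d_+=\Big(\frac{\pi^2}{2\alpha}\Big)^{1/4}d,\qquad d_-=\frac{1}{1-\mathtt v(\alpha)}\Big(\frac{2\alpha}{\pi^2}\Big)^{1/4}d,\\
\log d=\mathcal B+(1-\sigma)\beta-\frac{\alpha\sigma^2}{2\pi^2}+\frac{\log2-\sigma}{24}+\frac{\log2\pi+\gamma_E}{8}.
\end{gathered}}\tag{5.7}
$$
Their ratio is $d_-/d_+=\sqrt{2\alpha}/[\pi(1-\mathtt v(\alpha))]$, as found in [6].

## 6 Comparison in limiting cases

The derivation above used no $Q$-functions, so the expansions in [6] provide independent checks.

**Heavy quarks, $\alpha\to\infty$.** Here $\mathtt m_3=\frac{\pi^4}{64\alpha}-\frac{7\pi^4}{240\alpha^2}+\dots$, and (5.4) gives
$$
G_+^{(2)}=\frac{\pi^2}{3\alpha}+\frac{\pi^4}{16\alpha^2}-\frac{7\pi^4}{60\alpha^3}+\dots,
$$
in agreement with [6]. Also $\int_0^\infty b\,dt=-\frac{\pi^2}{24}+\frac{\pi^2}{24\alpha}+\dots$, so
$$
\kappa=\frac{\alpha(\sigma-1)}{\pi^2}-\frac18+\frac1{24\alpha}+\dots
$$
This matches the expansion of the quantity $\alpha^2\mathtt i_2(\alpha)/4\pi^2$ that determines the WKB phase in [6].

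**Near the $E_8$ point, $\alpha\to0$.** Here $\mathtt m_1\simeq\frac{\pi}{2\sqrt\alpha}$ and $\mathtt m_3=\frac{\pi^2}6-\frac{\pi\sqrt\alpha}2+\dots$ Hence $G^{(2)}_+=\frac{\pi^2}\alpha-\frac{2\pi}{\sqrt\alpha}+\dots$, again as in [6]. The rank-one term adds $\partial_\lambda\mathtt v/(1-\mathtt v)\to\frac4{45}$ to the first odd sum. This accounts for the shift from $\log2\pi-1$ to the value $\log2\pi-\frac{41}{45}$ found there.

## 7 Critical points in the complex $\alpha$-plane

We now take $|\lambda|$ small and continue in $\alpha$. The elementary factors in (2.8) and (2.9) have no zeros near $\lambda=0$. The small even and odd eigenvalues are therefore the zeros of $\Delta_1$ and of $P$.

### 7.1 The second sheet

The matrix $\mathsf M$ is analytic for $\alpha\notin(-\infty,0]$. When $\alpha$ crosses the negative axis from above, one pole $t=\tau$ of $\omega$ crosses the contour from below. It satisfies
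$$
\alpha=-\tau\tanh\tau,\qquad \operatorname*{Res}_{t=\tau}\omega=\frac{\tau}{\sinh2\tau+2\tau}.
$$
The expansion $\tau\tanh\tau=\sum_{j\ge0}2\tau^2/[\tau^2+\pi^2(j+\frac12)^2]$ shows that $\operatorname{Im}\alpha$ and $\operatorname{Im}\tau^2$ have opposite signs. Hence the open first quadrant of the $\tau$-plane parametrizes the part $\pi<\arg\alpha<2\pi$ of the second sheet, with all its branches.

The residue changes each parity block of $\mathsf M$ by a matrix of rank one. The continued determinants are therefore
$$
\begin{gathered}
\Delta^{\rm II}_\ell=\Delta_\ell\Big[1-\frac{4\pi i\,\mathcal F_\ell}{\sinh2\tau+2\tau}\Big],\\
\mathcal F_\ell=\sum_{n,m}\sqrt{nm}\,J_n(r\tau)\,(1+\mathsf M^{(\ell)})^{-1}_{nm}\,J_m(r\tau).
\end{gathered}\tag{7.1}
$$
Here $\mathsf M^{(\ell)}$ is the first-sheet matrix restricted to the indices $\ell+1,\ell+3,\dots$

The only singularities in $\tau$ are simple poles at the roots $\tau_*$ of $\sinh2\tau+2\tau=0$. These are the critical points $\alpha_*=\alpha^*_k$ of [6]. The equation for $\tau_*$ implies
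$$
\alpha_*=\sinh^2\tau_*\ne0,\qquad 1+\alpha_*=\cosh^2\tau_*\neq0,\qquad \tau_*^2=\alpha_*(1+\alpha_*),
$$
together with $\alpha'(\tau_*)=0$ and $\alpha''(\tau_*)=-2$. Thus $\varepsilon=\sqrt{\alpha-\alpha_*}\simeq i(\tau-\tau_*)$ is a local coordinate, and
$$
\sinh2\tau+2\tau=-4i(1+\alpha_*)\,\varepsilon\,\big(1+O(\varepsilon)\big).
$$

### 7.2 Massless mesons

In the even sector $\mathsf M^{(1)}=O(\lambda^2)$, so $\mathcal F_1=2J_2(r\tau)^2(1+O(\lambda^2))$. Insert $2J_2(z)^2=\frac{z^4}{32}(1-\frac{z^2}6+\dots)$ and the expansion of $r^2$. The equation $\Delta_1^{\rm II}=0$ becomes
$$
\varepsilon+2\pi(1+\alpha_*)\,\lambda^2\Big[1+\frac{4\alpha_*(1+\alpha_*)-\pi^2}{3\alpha_*}\,\lambda+O(\lambda^2)+O(\varepsilon)\Big]=0.\tag{7.2}
$$
The left-hand side is holomorphic near $(\varepsilon,\lambda)=(0,0)$. By the Weierstrass preparation theorem, **exactly two** even eigenvalues tend to zero, and
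$$
\lambda^\pm=\frac{\pm i\,(\alpha-\alpha_*)^{1/4}}{\sqrt{2\pi(1+\alpha_*)}}-\frac{\pi^2-4\alpha_*(1+\alpha_*)}{12\pi\alpha_*(1+\alpha_*)}\,(\alpha-\alpha_*)^{1/2}+O\big((\alpha-\alpha_*)^{3/4}\big).\tag{7.3}
$$
This proves the law conjectured in [6], including both coefficients.

In the odd sector, (2.11) and (7.1) show that $(\sinh2\tau+2\tau)P^{\rm II}$ is holomorphic in $(\tau,\lambda)$. By (5.1) and (5.4), $\mathtt v(\alpha)=\frac1{48}+\mu_0/\pi^2$, so
$$
\mathtt v^{\rm II}=\mathtt v(\alpha)-\frac{2i\tau^2}{\pi(\sinh2\tau+2\tau)} .
$$
The holomorphic function therefore takes the value $2i\tau_*^2/\pi\ne0$ at $(\tau_*,0)$. No odd meson becomes massless at $\alpha_*$, and every sum $\mathcal G_-^{(s)}$ with $s\ge2$ stays finite there.

At all other points of the quadrant, $\Delta_1^{\rm II}$ and $P^{\rm II}$ are holomorphic, with values $1$ and $1-\mathtt v^{\rm II}$ at $\lambda=0$. An eigenvalue can then tend to zero only in the odd sector, and only where $\mathtt v^{\rm II}=1$. So the two conditions found in [6] account for all massless points on this part of the second sheet.

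## 8 Conclusion

The map $x=\theta+y\tanh\theta$ turns the BS equation into a problem with constant coefficients, in which the spectral parameter sets the width of a gap. This gives the spectral determinants exactly in terms of Bessel determinants. The spectral sums, the constants $d_\pm$ and the critical behavior all follow from that formula.

The integrals (2.5) converge below the two-quark threshold. Above it, we reach the masses only through the everywhere convergent Taylor series of $\mathcal D_-$, and we have not proved the WKB quantization condition of [6]. A natural next step is to continue $\Delta_\ell$ around the threshold point $r=i$. Another is to treat the 't Hooft model, where the slits carry the Dirichlet condition.

## Appendix A. Elementary integrals

Write $\mathsf s=\sinh u$, $\mathsf c=\cosh u$ and $\zeta=\tanh\theta$. Then $w=\mathsf c^2-\mathsf s^2\zeta^2$ and $\int_{-1}^1d\zeta/w=2u/(\mathsf{sc})$.

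**The integral in (4.2).** Its $y$-derivative is $2+\int_{-1}^1\log w\,d\zeta=4u\coth u-2$. Integrating with $dy=\sinh2u\,du$ gives
$$
\int w\log w\,d\theta=2(u^2+u\sinh2u)-4y .\tag{A.1}
$$

**The integral $I_+$.** From (4.4),
$$
\pi N(x,x)=\tfrac16\{\theta,x\}+\tfrac13(1-w^{-2}),
$$
where $\{\theta,x\}=-w''/w^3+\frac32w'^2/w^4$ is the Schwarzian derivative and primes denote $\partial_\theta$. Integration by parts gives
$$
I_+=\frac13\int\Big(w-\frac1w\Big)d\theta-\frac1{12}\int\frac{w'^2}{w^3}\,d\theta .
$$
The first integral is $y\int_{-1}^1(1+1/w)\,d\zeta=2R\,\mathsf s/\mathsf c$. With $\zeta=\tanh v/\tanh u$, the second is
$$
\frac4{\mathsf{sc}^3}\int_{-u}^u\sinh^2v\,(\mathsf s^2-\sinh^2v)\,dv=6-\frac{R\,(4\mathsf s^2+3)}{\mathsf{sc}^3}.
$$
Hence
$$
I_+=-\frac12+R\Big[\frac{2\mathsf s}{3\mathsf c}+\frac{4\mathsf s^2+3}{12\,\mathsf{sc}^3}\Big].\tag{A.2}
$$

**The integral $I_-$.** We have
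$$
\pi N(x,-x)\,dx=\frac{d\theta}{w\sinh^22\theta}-\frac{dx}{\sinh^22x}=\frac{d\zeta}{4\mathsf c^2}\Big(\frac1{\zeta^2}-\frac1w\Big)-\frac{dx}{\sinh^22x}.
$$
Integrate over $|\zeta|>\delta$, that is, over $|x|>\mathsf c^2\delta+O(\delta^3)$. Up to $o(1)$, the two integrals are $\frac1{2\mathsf c^2\delta}-\frac{R}{2\mathsf{sc}^3}$ and $\frac1{2\mathsf c^2\delta}-1$. Their difference is
$$
I_-=1-\frac{R}{2\,\mathsf{sc}^3}.\tag{A.3}
$$

## References

1. B. M. McCoy and T. T. Wu, Phys. Rev. D **18** (1978) 1259.
2. P. Fonseca and A. Zamolodchikov, arXiv:hep-th/0112167 and arXiv:hep-th/0612304.
3. V. A. Fateev, S. L. Lukyanov and A. B. Zamolodchikov, *On mass spectrum in 't Hooft's 2D model of mesons*, J. Phys. A **42** (2009) 304012.
4. F. Ambrosino and S. Komatsu, *2d QCD and integrability, Part I: 't Hooft model*, arXiv:2312.15598.
5. A. Litvinov and P. Meshcheriakov, Nucl. Phys. B **1010** (2025) 116766; A. Artemev, A. Litvinov and P. Meshcheriakov, Phys. Rev. D **111** (2025) 125001.
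6. A. Litvinov, P. Meshcheriakov and E. Shestopalov, *Meson mass spectrum in Ising Field Theory*, arXiv:2507.15766.
7. B. Boldis, N. Gromov, G. P. Korchemsky and A. Testa, *Localization identities for spectral determinants: two-dimensional QCD and Ising field theory*, arXiv:2611.21724.
8. A. Litvinov, E. Shestopalov and N. Slavnov, *FLZ integrability in the 't Hooft model*, arXiv:2611.21787.
9. P. Betzios, *The 't Hooft model on (A)dS$_2$*, arXiv:2610.37667.
10. A. Artemev, A. Katsevich and P. Meshcheriakov, *'t Hooft meets tHeta: Solving QCD$_2$ in an electric field*, arXiv:2612.49196.
11. T. Kulczycki, M. Kwaśnicki, J. Małecki and A. Stós, *Spectral properties of the Cauchy process on half-line and interval*, Proc. London Math. Soc. **101** (2010) 589.
12. N. F. Parsons and P. A. Martin, *Trapping of water waves by submerged plates using hypersingular integral equations*, J. Fluid Mech. **284** (1995) 359.
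13. D. Burghelea, L. Friedlander and T. Kappeler, J. Funct. Anal. **107** (1992) 34.
14. E. L. Basor and T. Ehrhardt, *Asymptotics of determinants of Bessel operators*, Commun. Math. Phys. **234** (2003) 491, arXiv:math/0204304.
15. A. V. Belitsky and G. P. Korchemsky, *Crossing bridges with strong Szegő limit theorem*, arXiv:2006.01831.
16. C. Brislawn, *Kernels of trace class operators*, Proc. Amer. Math. Soc. **104** (1988) 1181.
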